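\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bD}{\mathbf D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intr}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Accessibility and transitivity of strong foliations]{On accessibility and the transitivity of the strong foliations}
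\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Rodriguez Hertz and Ures proved that a strong foliation of a partially hyperbolic diffeomorphism has a dense leaf if all pairs of points are joined by bounded three-legged paths of a suitable type. We determine the center dimensions for which ordinary accessibility is enough, among $C^1$ diffeomorphisms without wandering points. If the center is one-dimensional, accessibility implies that both strong foliations have a dense leaf. In every higher center dimension this is false: we construct Anosov diffeomorphisms of tori for which all pairs of points are joined by bounded five-legged paths and no strong stable leaf is dense.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold. A $C^1$ diffeomorphism $f$ of $M$ is called {\em partially hyperbolic} when there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles and a Riemannian metric such that
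\[
\|Tfv^s\|<\min\{1,\|Tfv^c\|\}\le\max\{1,\|Tfv^c\|\}<\|Tfv^u\|
\]
for unit vectors $v^s,v^c,v^u$ of the three bundles based at a common point. The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\cW^s$ and $\cW^u$, the {\em strong foliations} \cite{hps}. A foliation with a dense leaf is called {\em transitive}.

A {\em leg} is an arc, possibly trivial, in a leaf of $\cW^s$ or $\cW^u$. The {\em accessibility class} of a point consists of the points that can be reached from it by concatenating finitely many legs, and $f$ is {\em accessible} if there is only one class. A word in the letters $s,u$ records the types of the legs of a path. Given a word $w$, we call $f$ {\em $w$-accessible} if all pairs of points are joined by $w$-paths of uniformly bounded length.

J.~Rodriguez Hertz and Ures \cite[Theorem 1.1]{hu} proved that if $f$ is $usu$-accessible, then $\cW^s$ is transitive and $\cW^u$ has a unique minimal set. They verified this hypothesis for accessible diffeomorphisms with one-dimensional center for which $\cW^u$ is already known to be minimal. This paper asks whether the restriction to three legs can be dropped.

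If it is dropped, some recurrence has to be assumed. Indeed, accessibility is $C^1$-dense \cite{dw}, and having two disjoint attracting regions is an open condition that rules out a dense stable leaf. We will assume that the nonwandering set $NW(f)$ is all of $M$, as happens when $f$ is transitive or preserves a volume. Brin \cite{brin} showed that accessibility then makes the diffeomorphism transitive. Our first result is the corresponding statement for its strong foliations.

\begin{theorem}\label{onedim}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with one-dimensional center and $NW(f)=M$. If $f$ is accessible, then both $\cW^s$ and $\cW^u$ are transitive.

More generally, whether or not $f$ is accessible, the stable and the unstable leaf of a generic point of any open accessibility class are dense in that class.
\end{theorem}

Here and below, generic is meant in the sense of Baire. The strong foliations are {\em jointly integrable} if all sufficiently small quadrilaterals with alternating stable and unstable sides close up (see Definition \ref{corner}). Outside this case we can say exactly when they are transitive.

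\begin{corollary}\label{equivalence}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with one-dimensional center and $NW(f)=M$, whose strong foliations are not jointly integrable. The following are equivalent:
\begin{enumerate}
\item $\cW^s$ is transitive.
\item $\cW^u$ is transitive.
\item Some accessibility class is dense.
\item $f^k$ is transitive for every $k\geq1$.
\end{enumerate}
\end{corollary}

Much of the work on strong foliations concerns the stronger property of minimality, and requires either a perturbation or some hyperbolicity along the center. For one-dimensional center, Crovisier and Potrie \cite{cp}, improving on Bonatti, D\'{\i}az and Ures \cite{bdu}, found a $C^1$-open and dense set of diffeomorphisms each of which has a trapping region, is Anosov, or has both strong foliations minimal. Avila, Crovisier and Wilkinson \cite{acw} obtained minimality for transitive $C^{1+\alpha}$ diffeomorphisms under two further conditions, $s$-transversality and the SH property. Theorem \ref{onedim} has a weaker conclusion, but it applies to every accessible $C^1$ diffeomorphism with one-dimensional center and no wandering points. In this generality a strong foliation can have uncountably many minimal sets (Remark \ref{manyminimal}), so neither minimality nor the other conclusion of \cite[Theorem 1.1]{hu} can be added.

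We deduce Theorem \ref{onedim} from a result that holds in any center dimension. In the absence of wandering points, the three-legged paths of \cite{hu} are needed only for a nonmeager set of pairs, and with no bound on their length.

\begin{theorem}\label{nonmeager}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with $NW(f)=M$ and let $\cA$ be an open accessibility class. If the pairs joined by a $usu$-path form a nonmeager subset of $\cA\times\cA$, then the stable leaf of a generic point of $\cA$ is dense in $\cA$.
\end{theorem}

Since Brin's theorem has no restriction on the center, one may expect that Theorem \ref{onedim} needs none either. Our last result disproves this, even for Anosov diffeomorphisms and paths with five legs.

\begin{theorem}\label{example}
For every $c\geq2$ there is a topologically mixing $C^1$ Anosov diffeomorphism $f$ of $\T^{4c-2}$, partially hyperbolic with $\dim E^c=c$, such that:
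\begin{enumerate}
\item $f$ is $ususu$-accessible.
\item The strong stable foliation $\cW^s$ has no dense leaf.
\end{enumerate}
\end{theorem}

Thus, in class $C^1$, accessibility together with $NW(f)=M$ forces the transitivity of the strong foliations if and only if the center dimension is one. Our examples rely on unbounded distortion and do not preserve a volume. For center dimension at least two, we do not know whether the implication holds for $C^2$ diffeomorphisms or for volume-preserving ones.

Theorems \ref{onedim} and \ref{nonmeager} are proved in Section \ref{proofs}. There we combine the backward iteration of three-legged paths from \cite{hu} with Brin's argument, applied to $f\times f$. Theorem \ref{example} takes up Sections \ref{anosov} and \ref{skew}. It uses two classical ingredients: a Cantor set of positive length as in Bowen's horseshoe \cite{bowen}, placed inside an Anosov diffeomorphism in the spirit of Robinson and Young \cite{ry}, and the arithmetic of homoclinic points that underlies Vershik's coding of toral automorphisms \cite{vershik}.

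\section{Preliminaries}\label{prelim}

\subsection{Partial hyperbolicity}
For $*=s,u$, we write $W^*(x)$ for the leaf of $\cW^*$ through $x$, $W^*_r(x)$ for the closed ball of radius $r$ in this leaf, and $W^*_{loc}(x)$ for a ball of a fixed small radius. The union of the leaves that meet a set $U$ is $W^*(U)$.

The balls $W^*_r(x)$ vary continuously with $x$. Hence $W^*(U)$ is open when $U$ is open, the closure of a union of leaves is a union of leaves, and an accessibility class with an interior point is open. For the same reason the set
\[
R_T=\{(x,y):\ x,y\text{ are joined by a $usu$-path with legs of length}\le T\}
\]
is compact.

We will use the following standard facts to recognize our examples. Let $E\subset F$ be continuous invariant bundles. If the growth rates on $E$ are all uniformly smaller, or all uniformly larger, than those on $F/E$, then $E$ has a continuous invariant complement in $F$. If vectors in $E^s$ contract exactly at a constant rate $\alpha$ and the center rates are uniformly larger, two points lie in the same strong stable leaf if and only if the distance between their $n$-th iterates is $O(\alpha^n)$ \cite{hps}. Finally, an Anosov diffeomorphism of a torus is conjugate to a hyperbolic automorphism \cite{franks,manning}. It is therefore topologically mixing, and all its full unstable leaves are dense.

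\subsection{Recurrence}
We call a point {\em recurrent} if it belongs to both its $\alpha$-limit and its $\omega$-limit set. The recurrent points form a $G_\delta$ set, which is dense when $NW(f)=M$. A recurrent point of $f$ is recurrent for every power of $f$.

The next lemma is Brin's argument \cite{brin}. We state it without any domination, because $f\times f$ need not be partially hyperbolic.

\begin{lemma}\label{brin}
Let $F$ be a homeomorphism of a closed manifold preserving two continuous foliations $\cW^s$ and $\cW^u$. Assume that points in a common leaf of $\cW^s$ are forward asymptotic, and that points in a common leaf of $\cW^u$ are backward asymptotic. Let $\cB$ be an open invariant accessibility class in which recurrent points are dense. Then a generic $x\in\cB$ is recurrent and satisfies $\omega(x)\supset\cB$.
\end{lemma}

\begin{proof}
Let $U\subset\cB$ be open, invariant and nonempty. A recurrent point $y\in W^s(U)$ satisfies $y\in\omega(y)\subset\overline U$. Such points are dense in the open set $W^s(U)$, so $\overline U=\overline{W^s(U)}$ is a union of stable leaves. In the same way it is a union of unstable leaves, and thus it contains $\cB$. By Baire's theorem, a generic point of $\cB$ is recurrent and has its full orbit dense in $\cB$. The $\omega$-limit set of a recurrent point contains its full orbit.
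\end{proof}

\section{Proofs of the transitivity results}\label{proofs}

\subsection{Proof of Theorem \ref{nonmeager}}

\begin{proof}
The diffeomorphism $f$ permutes the accessibility classes. Since $\cA$ is open and no point is wandering, some power $F=f^k$, $k\ge1$, preserves $\cA$. By Lemma \ref{brin} there is a recurrent point $x_0$ of $F$ whose orbit is dense in $\cA$. The pairs $(F^ix_0,F^jx_0)$ are recurrent for $F\times F$ and dense in $\cA\times\cA$. Also, $\cA\times\cA$ is an accessibility class of the foliations $\cW^s\times\cW^s$ and $\cW^u\times\cW^u$. Applying Lemma \ref{brin} again, we see that the forward orbit of a generic pair visits each nonempty open subset of $\cA\times\cA$ infinitely often.

By hypothesis, one of the compact sets $R_T$, $T\in\mathbb N$, contains a nonempty open subset of $\cA\times\cA$. So, given nonempty open sets $U,V\subset\cA$, there is $(x,y)\in U\times V$ with $(F^nx,F^ny)\in R_T$ for arbitrarily large $n$. Apply $F^{-n}$ to the corresponding paths. We obtain $usu$-paths from $x$ to $y$ whose unstable legs have length tending to zero. For large $n$ the stable leg begins in $U$ and ends in $V$.

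Thus $W^s(V)$ is open and dense in $\cA$. Intersecting these sets over a countable base of open sets $V\subset\cA$ gives the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{onedim}}
In this subsection $\dim E^c=1$. Each point of $M$ is the center of a chart of uniform size, with image a box $B^s\times(-r,r)\times B^u$, that has the following property. Through each point $a$ of the ten times smaller box there are plaques $P^s(a)\subset W^s(a)$ and $P^u(a)\subset W^u(a)$ that are graphs of $\frac1{10}$-Lipschitz maps over $B^s$ and $B^u$, respectively.

For $a,b$ in the smaller box, the projections of $P^u(a)$ and $P^s(b)$ to $B^s\times B^u$ meet at exactly one point. Let $\Delta(a,b)$ be the middle coordinate of $P^u(a)$ over this point minus that of $P^s(b)$. The function $\Delta$ is continuous, depends only on the two plaques, and vanishes exactly when they meet. If $e$ is the unit vector of the middle coordinate, then
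\begin{equation}\label{delta}
\Delta(a+te,a)=t=-\Delta(a,a+te).
\end{equation}

\begin{definition}\label{corner}
A $\delta$-corner at $x$ is a pair of points $y\in W^s_\delta(x)$, $z\in W^u_\delta(x)$. It closes if $W^u_{loc}(y)\cap W^s_{loc}(z)\neq\emptyset$. The strong foliations are jointly integrable if, for some $\delta>0$, all $\delta$-corners close.
\end{definition}

Fix $\delta$ much smaller than the charts and the local leaves. A $\delta$-corner then closes if and only if $\Delta(y,z)=0$. In that case the lengths of the two new sides are at most a constant times the sum of the lengths of the two given ones.

The next two lemmas are a form of the description of accessibility classes in \cite{didier,hhu}, and the first corresponds to the skew disks of \cite{hu}. We include proofs of the statements we need.

\begin{lemma}\label{crossing}
Suppose that some $\delta$-corner at $x$ does not close. Then the class $\cA$ of $x$ is open, and the set of pairs joined by a $usu$-path has interior points in $\cA\times\cA$. The same holds for $sus$-paths.
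\end{lemma}

\begin{proof}
Let $(y,z)$ be the corner, so that $\Delta(y,z)\neq0$. Put $y'=y+te$, with $t$ small and of sign opposite to that of $\Delta(y,z)$. By \eqref{delta} we have $\Delta(y',x)=\Delta(y',y)=t$. Hence $\Delta(y',\cdot)$ changes sign along an unstable arc from $x$ to $z$.

For every pair $(a,b)$ close to $(x,y')$, the function $\Delta(b,\cdot)$ changes sign along a nearby unstable arc starting at $a$. So it vanishes at some point of that arc, and the stable plaque of this point meets $P^u(b)$. This gives a $usu$-path from $a$ to $b$. Taking $a=x$, we see that $\cA$ contains a neighborhood of $y'$ and is therefore open. The statement for $sus$-paths follows by considering $f^{-1}$.
\end{proof}

\begin{lemma}\label{meager}
If all $\delta$-corners at points of a class $\cA$ close, then $\cA$ is meager.
\end{lemma}

\begin{proof}
Say that $a_n\to a$ {\em along $us$} if, for large $n$, there are $us$-paths from $a$ to $a_n$ with lengths tending to zero. Define convergence along $su$ in the same way. For $a\in\cA$ the two notions coincide, as we see by closing the corner at the middle vertex of each path.

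Suppose that $a_n\to a\in\cA$ along $us$, with middle vertices $z_n$, and that $b_n\in W^s_\delta(a_n)$ converges to $b\in W^s_\delta(a)$. Closing the corner $(b,z_n)$ at $a$ gives points $w_n\in W^u_{loc}(b)\cap W^s_{loc}(z_n)$ with $w_n\to b$. Since $w_n$ and $b_n$ lie in the same stable plaque, $b_n\to b$ along $us$. By symmetry, this kind of convergence is also transported by unstable legs of length at most $\delta$.

Fix $x_0\in\cA$ and a word of length $k$. Let $\Omega\subset M^k$ be the set of vertex sequences of the paths of this type that start at $x_0$ and have legs of length at most $\delta$. By induction on $k$, the endpoints of a convergent sequence in $\Omega$ converge along $us$. So an element of $\Omega$ with endpoint $b$ has a neighborhood whose endpoints all lie in
\[
\Sigma(b)=\{b'\in\overline{B(b,\delta)}:\ \Delta(b,b')=0\},
\]
where we use the chart centered at $b$. This closed set has empty interior. Indeed, if $P^s(b')$ meets $P^u(b)$ at $w$, then the plaques $P^s(w+te)$, $t\ne0$, accumulate on $b'$ and miss $\Sigma(b)$ by \eqref{delta}. There are countably many words and each $\Omega$ is second countable. Hence $\cA$ is covered by countably many sets $\Sigma(b)$.
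\end{proof}

\begin{proof}[Proof of Theorem \ref{onedim}]
Let $\cA$ be an open class. By Lemma \ref{meager}, some $\delta$-corner at a point of $\cA$ does not close. By Lemma \ref{crossing}, Theorem \ref{nonmeager} applies to $\cA$ for both $f$ and $f^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equivalence}]
Lemma \ref{crossing} provides an open class $\cA$. A dense leaf or a dense class meets $\cA$, so it is contained in $\cA$. Together with Theorem \ref{onedim}, this shows that each of (1), (2) and (3) is equivalent to the density of $\cA$. If $\cA$ is dense, it meets $f(\cA)$ and hence is invariant, and Lemma \ref{brin} applied to $f^k$ gives (4). Conversely, $\cA$ is invariant under some power of $f$, so (4) makes it dense.
\end{proof}

\section{An Anosov diffeomorphism of the two-torus}\label{anosov}

We first describe the idea of the example. It is a skew product with fiber maps $y\mapsto By+\vfi\,e^s$, where $B$ is a hyperbolic automorphism of $\T^2$ and $e^s$ is its stable eigenvector. In place of $\vfi$ we would like to use a Cantor function $\Theta$, chosen so that on the gaps $\Theta e^s$ is a homoclinic point of $B$. Stable legs with both ends in a certain open set will see only the values on the gaps, and this will prevent transitivity. Some unstable legs will see all the values, and this will give accessibility. In this section we construct the dynamics that allows $\Theta$ to be spread along orbits into a $C^1$ function $\vfi$ with the same effect.

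Throughout, $\la=(\sqrt5-1)/2$ and $\beta=\la^{-1}=1+\la$, so that $\la+\la^2=1$. We write $w\mapsto w^*$ for the ring automorphism of $\Z[\la]$ with $\la^*=-\beta$.

\subsection{A Cantor set of positive length}
Consider the maps $t_0:[0,1]\to[0,\la]$ and $t_1:[0,\la]\to[\la,1]$ given by $t_i(t)=\la(t+i)$. Put
\[
P_1=\{\la\},\qquad P_{n+1}=t_0(P_n)\cup t_1\big(P_n\cap(0,\la)\big).
\]
The inverses of $t_0$ and $t_1$ form an expanding map on $(0,1)\setminus\{\la\}$, and $P_n$ is the set of points that reach $\la$ in exactly $n-1$ steps. Hence the sets $P_n$ are disjoint and their union is dense. Their cardinalities are the Fibonacci numbers, so $\#P_n\le\beta^n$. Each point of $P_n$ has the form $\sum_{j=1}^nd_j\la^j$ with $d_j\in\{0,1\}$.

Replace each point of $P_n$ by an interval of length $\ell_n=\la^n/(n+10)^2$, whose interior we call a {\em gap of order $n$}. The total added length is finite. We obtain a compact interval $J=[p^-,p^+]$ and a nondecreasing $1$-Lipschitz map $\vartheta:J\to[0,1]$ that collapses the gaps. Let $K_n$ be $J$ minus the gaps of order at most $n$, and let $K=\bigcap K_n$. Denote the left and right components of $K_1$ by $J_0$ and $J_1$.

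The maps $t_i$ lift to increasing $C^1$ diffeomorphisms $h_0:J\to J_0$ and $h_1:J_0\to J_1$ such that
\begin{equation}\label{branches}
\vartheta\circ h_i=t_i\circ\vartheta,\quad 0<h_i'\le\la,\quad K_{n+1}=h_0(K_n)\cup h_1(K_n\cap J_0).
\end{equation}
To see this, write $\ell_{n+1}=\la(1-c_n)\ell_n$, where $0<c_n\le1/6$ and $c_n\to0$. Prescribe $h_i'=\la$ on $K$. On a gap of order $n$, parametrized affinely by $t\in(0,1)$, prescribe $h_i'=\la\big(1-c_n(1-\cos2\pi t)\big)$. This is a continuous function whose integral over a gap of order $n$ is $\ell_{n+1}$. Its primitive with $h_i(p^-)=\min J_i$ is the required map.

Define $\theta=\min\{\vartheta,1-\vartheta\}$ on $J$ and $\theta=0$ on $\R\setminus J$. This function is $1$-Lipschitz and constant on each gap. It satisfies
\begin{equation}\label{ends}
\theta(p^\pm)=\theta(h_0(p^-))=0,\qquad\theta(h_0(p^+))=\la^2.
\end{equation}
If $p$ lies in a gap of order $n$, then
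\begin{equation}\label{conjugate}
\theta(p)\in\Z[\la]\quad\text{and}\quad|\theta(p)^*|\le1+\beta+\dots+\beta^n\le\beta^{n+2}.
\end{equation}

\subsection{The diffeomorphism}
Take a compact interval $Y$ whose interior contains $J$ and three more compact intervals $J_2,J_3,J_4$, these four being pairwise disjoint. We require $\kappa=|J_3|/|Y|\le1/10$. Let $h_3:Y\to J_3$ be affine and increasing. For $i=2,4$, let $h_i:Y\to J_i$ be a $C^1$ diffeomorphism with $0<h_i'<1$ whose derivative at its fixed point is larger than $\la$. For $0\le i\le4$, denote the domain of $h_i$ by $X_i$. Let $I=[0,1]$.

\begin{proposition}\label{surface}
There are a $C^1$ Anosov diffeomorphism $C$ of $\T^2$, affine coordinates $(q,p)$ in which $I\times Y$ is an embedded rectangle, a number $\mu>2$, and disjoint compact intervals $I_0<I_1<\dots<I_4$ in $\intr I$ such that:
\begin{enumerate}
\item The vertical lines, tangent to $\partial_p$, are dense and form the stable foliation of $C$. The derivative of $C$ along them lies in $(0,1)$, and $C^*dq=\mu\,dq$.
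\item $C$ maps $I_i\times X_i$ onto $I\times J_i$ by $C(q,p)=(q_i+\mu(q-q_i),h_i(p))$, for some $q_i\in I_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a hyperbolic automorphism with positive eigenvalues. Choose coordinates $q,p$ along its unstable and stable directions, scaled so that a neighborhood of $I\times Y$ embeds. Fix disjoint open intervals $U_0<\dots<U_4$ in $\intr I$. Let $C_1$ be a large power of the automorphism, with eigenvalues $\mu^{\pm1}$.

The set $C_1^{-1}(I\times J_i)$ is a vertical strip of width $\mu^{-1}$ and length $\mu|J_i|$. Since the vertical foliation is minimal, for large $\mu$ this strip crosses $U_i\times Y$ from bottom to top. Thus it contains a rectangle $I_i\times X_i$, with $I_i\subset U_i$ of length $\mu^{-1}$. On this rectangle $C_1(q,p)=(q_i+\mu(q-q_i),l_i(p))$, where $l_i$ has slope $\mu^{-1}$ and image an interval $J_i'\subset J_i$.

There is a $C^1$ diffeomorphism $\hat h$ of $Y$, supported in small disjoint neighborhoods of the $J_i$, that equals $h_i\circ l_i^{-1}$ on $J_i'$ and satisfies $0<\hat h'<\mu$. Indeed, on $J_i'$ the derivative is $\mu h_i'\circ l_i^{-1}<\mu$, and the two adjacent intervals have to be mapped onto intervals that are no longer than they are. Let $b$ be a bump function with values in $[0,1]$, equal to $1$ on $I$ and supported near $I$. Put $H(q,p)=(q,p+b(q)(\hat h(p)-p))$, extended by the identity, and $C=H\circ C_1$. This map contracts the vertical bundle and expands the quotient by it, so it is Anosov. Properties (1) and (2) hold by construction.
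\end{proof}

Set
\[
G=(q_2,q_4),\qquad Q=G\times J,\qquad D=I\times J_3 .
\]
The interval $G$ contains $q_3$ and is disjoint from $I_0\cup I_1$. From \eqref{branches} and Proposition \ref{surface} we get two facts about orbits.
\begin{itemize}
\item[(O1)] If $\s\in I\times K_n$, then $C^{-j}\s\in(I_0\cup I_1)\times J$ for $1\le j\le n$. In particular, these iterates avoid $Q$ and $D$.
\item[(O2)] If $(q,p)\in Q$ and $|q-q_i|\le\mu^{-n}|G|$ with $i\in\{2,4\}$, then $C^j(q,p)=(q_i+\mu^j(q-q_i),h_i^j(p))$ for $0\le j\le n$. In particular, these iterates avoid $D$.
\end{itemize}

\subsection{Spreading a Cantor function along orbits}
Define $\Theta:\T^2\to\R$ by $\Theta(q,p)=\theta(p)$ on $Q$ and $\Theta=0$ elsewhere. This function fails to be $C^1$ on $G\times K$ and on $\partial G\times J$. We will move the first defect to the past and the second to the future.

\begin{proposition}\label{spread}
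There are $C^1$ functions $\eta_k:\T^2\to\R$, $k\in\Z$, supported in $Q$, such that:
\begin{enumerate}
\item $\sum_k|\eta_k|$ is bounded, and $\sum_k\eta_k=\Theta$ pointwise.
\item If $\s\in\supp\eta_k$, then $C^{-j}\s\notin D$ for all $j$ between $0$ and $k$ inclusive.
\item The series $\vfi=\sum_k\la^{-k}\,\eta_k\circ C^k$ converges in the $C^1$ topology.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge1$ take $N_k\geq k$. On each component of $K_{N_k}$, replace $\theta$ by the cubic polynomial that has the same values and zero derivative at the endpoints. The resulting function $\theta_k$ is $C^1$, equals $\theta$ outside $K_k$, and satisfies $|\theta_k'|\le2$. We choose $N_k$ so large that $|\theta_k-\theta|\le\mu^{-4k}$. The averages $\bar\theta_n=\frac1n\sum_{k=n}^{2n-1}\theta_k$ equal $\theta$ outside $K_n$ and satisfy
\begin{equation}\label{cesaro}
|\bar\theta_n-\theta|\le\mu^{-4n},\qquad|\bar\theta_n'|\le2,\qquad|\bar\theta_{n+1}'-\bar\theta_n'|\le 8/n .
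\end{equation}
The last bound holds because the weights of two consecutive averages are at $\ell^1$ distance $4/(n+1)$.

Take an increasing sequence of smooth functions $\chi_n:G\to[0,1]$ with compact support, such that $\chi_n=1$ at distance at least $\mu^{-n}|G|/2$ from $\partial G$ and $\chi_n'=O(\mu^n)$. Regarding $\chi_n$ as a function of $q$ and $\bar\theta_n$ as a function of $p$, define for $n\ge1$
\[
\eta_0=\chi_1\bar\theta_1,\qquad\eta_n=\chi_n(\bar\theta_{n+1}-\bar\theta_n),\qquad\eta_{-n}=(\chi_{n+1}-\chi_n)\bar\theta_{n+1}.
\]
Then $\sum_{|k|<n}\eta_k=\chi_n\bar\theta_n\to\Theta$. The sum $\sum|\eta_k|$ is bounded, by \eqref{cesaro} and the monotonicity of $\chi_n$. This proves (1). The support of $\eta_n$ lies in $G\times K_n$, and that of $\eta_{-n}$ lies in the region described in (O2). So (2) follows from (O1) and (O2).

For (3), consider first the terms $\la^{-n}\eta_n\circ C^n$ with $n\geq1$. On the preimage of each component of $G\times K_n$, the map $C^n$ has the form $(q,p)\mapsto(\mu^nq+\mathrm{const},h(p))$, with $0<h'\le\la^n$. By \eqref{cesaro}, the $p$-derivative of the term is at most $8/n$ in absolute value. The term itself and its $q$-derivative are $O(\beta^n\mu^{2n}\mu^{-4n})$. Thus the $C^1$ norms tend to zero. The supports are pairwise disjoint, since by (O1) a point of the $n$-th support first enters $Q$ at time $n$. Therefore this half of the series converges in $C^1$.

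Now consider the terms $\la^n\eta_{-n}\circ C^{-n}$. For $i=2,4$, the iterates of $h_i$ converge uniformly to its fixed point. Hence $(h_i^n)'\geq\mathrm{const}\cdot\la_1^n$ on $Y$, for some $\la_1>\la$ and a positive constant. By (O2), the $p$-derivative of the term is $O((\la/\la_1)^n)$, while the term and its $q$-derivative are $O(\la^n)$. So this half converges absolutely in $C^1$.
\end{proof}

Note that $\Theta$ vanishes on $D$, and so does $\vfi$, by (2).

\section{Skew products}\label{skew}

\subsection{Definition of the example}
Translate the coordinate $p$ so that $h_3(p)=\kappa p$. Then $o=(q_3,0)\in\intr D$ is a fixed point of $C$. Take $r>0$ and a smooth function $\zeta$, supported in $\intr D$, that equals $1$ on $\{q_3\}\times[-r,r]$.

Let $\nu$ be the minimum of the vertical derivative of $C$, so that $0<\nu\le\kappa<\la$. Choose $A\in SL(2,\Z)$ with eigenvalues $\alpha^{\pm1}$, where $0<\alpha<\nu/10$. Let $v^s,v^u$ be its stable and unstable eigenvectors with first coordinate $1$. For a small $\e>0$ and $x=(x_1,x_2)\in\T^2$, put
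\[
a(x)=\e\sin2\pi x_1,\qquad\xi_x(\s)=\s+a(x)\zeta(\s)\,\partial_p .
\]
Finally, let
\[
B=\begin{pmatrix}0&1\\1&-1\end{pmatrix},\qquad e^s=(1,\la),\qquad e^u=(1,-\beta).
\]
Then $Be^s=\la e^s$ and $Be^u=-\beta e^u$. Since $w+w^*$ is an integer for each $w\in\Z[\la]$,
\begin{equation}\label{lattice}
we^s+w^*e^u\in\Z^2\qquad\text{for all }w\in\Z[\la].
\end{equation}

We write $z=(x,\s)$ for points of $\T^4=\T^2\times\T^2$, and regard functions of $\s$ as functions of $z$. Define $C^1$ diffeomorphisms $g$ of $\T^4$ and $f$ of $\T^4\times\T^2$ by
\[
g(x,\s)=\big(Ax,\xi_x(C\s)\big),\qquad f(z,y)=\big(g(z),By+\vfi(z)e^s\big).
\]

The constant bundles $E^c=\R\partial_p\oplus\R e^s$ and $E^{cs}=\R v^s\oplus E^c$ are invariant under $Tf$. On $E^c$ the derivative is triangular, and for small $\e$ its diagonal entries lie in a compact subinterval of $(\nu/2,1)$. On $E^{cs}/E^c$ it is multiplication by $\alpha$. On $T\T^6/E^{cs}$ it is diagonal with entries $\alpha^{-1},\mu,-\beta$. By Section \ref{prelim}, $f$ is Anosov with stable bundle $E^{cs}$. It is also partially hyperbolic, with bundles $E^s,E^c,E^u$ of dimensions $1,2,3$, and $E^s$ is contracted at rate $\alpha$. In the same way, $g$ is Anosov and partially hyperbolic with center $\R\partial_p$. Stable legs will always refer to the one-dimensional strong stable foliations. The legs of $f$ project to legs of $g$.

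Let $\cF$ be the $g$-invariant foliation of $\T^4$ whose leaves are the products of $\T^2$ with vertical lines. Its leaves are unions of stable leaves of $g$. Denote by $\cL$ the leaf containing $\T^2\times\{o\}$, which is dense, and put
\[
\bD=\T^2\times D,\qquad L=\T^2\times\{q_3\}\times[-r,r]\subset\cL\cap\intr\bD .
\]
In the coordinates $(x,p)$ on $L$ we have
\begin{equation}\label{affine}
g(x,p)=(Ax,\kappa p+a(x)).
\end{equation}
For small $\e$, the image $g(L)$ lies in the part $|p|\le r/2$ of $L$. Since $g$ contracts vertical lines, the forward orbit of every point of $\cL$ eventually enters $L$ and stays there. We can therefore define
\[
\tau(z)=\sum_{n<0}\la^{-n-1}\vfi(g^nz)\quad(z\in\T^4),\qquad
\psi(z)=\sum_{n\ge0}\la^{-n-1}\vfi(g^nz)\quad(z\in\cL),
\]
the second sum having finitely many nonzero terms.

These functions describe the strong foliations of $f$. The function $\tau$ is continuous and satisfies $\tau\circ g=\la\tau+\vfi$. So $(z,y)\mapsto(z,y-\tau(z)e^s)$ conjugates $f$ to $g\times B$. Thus, if $z,z'$ lie in one unstable leaf of $g$,
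\begin{equation}\label{uleaf}
(z',y')\in W^u(z,y)\iff y'-y\in(\tau(z')-\tau(z))e^s+\R e^u\pmod{\Z^2}.
\end{equation}
For $z\in\cL$ and large $n$ we have $f^n(z,y)=(g^nz,B^n(y+\psi(z)e^s))$. As $\alpha<\la$, two distinct orbits of $B$ cannot be at distance $O(\alpha^n)$. Thus, if $z,z'\in\cL$ lie in one strong stable leaf of $g$,
\begin{equation}\label{sleaf}
(z',y')\in W^s(z,y)\iff y'+\psi(z')e^s=y+\psi(z)e^s\pmod{\Z^2}.
\end{equation}

Over $D$, both functions can be computed with $\Theta$ in place of $\vfi$.

\begin{lemma}\label{replace}
For $z\in\bD$ we have $\tau(z)=\sum_{m<0}\la^{-m-1}\Theta(g^mz)$. For $z\in\bD\cap\cL$ we have $\psi(z)=\sum_{m\geq0}\la^{-m-1}\Theta(g^mz)$.
\end{lemma}

\begin{proof}
An orbit segment of $A\times C$ that avoids $\bD$ is also an orbit segment of $g$. By Proposition \ref{spread}(2), the maps $g^{-k}$ and $(A\times C)^{-k}$ agree on $\T^2\times\supp\eta_k$. Hence $\eta_k\circ C^k=\eta_k\circ g^k$ on $\T^4$, and
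\[
\la^{-n-1}\vfi(g^nz)=\sum_{m\in\Z}\la^{-m-1}\eta_{m-n}(g^mz).
\]
If the term with indices $(n,m)$ is nonzero, the orbit of $z$ avoids $\bD$ at all times between $n$ and $m$ inclusive. Since $z\in\bD$, the indices $n$ and $m$ are then both negative or both positive. Now sum over $n<0$, or over $n\geq0$, exchange the order of summation, and use $\sum_k\eta_k=\Theta$. Both double series converge absolutely, because $\sum_k|\eta_k|$ is bounded and, for $z\in\cL$, only finitely many $m\ge0$ contribute.
\end{proof}

\subsection{Absence of dense leaves}

\begin{proposition}\label{nodense}
The strong stable foliation of $f$ is not transitive.
\end{proposition}

\begin{proof}
Let $V_N$ be the set of $z$ such that $g^jz\in\intr\bD$ for $0\le j\le N$. It is open and contains $L$. We claim that
\begin{equation}\label{small}
\psi(z)\in\Z[\la]\quad\text{and}\quad|\psi(z)^*|\le\la^{N-3}\qquad\text{for }z\in V_N\cap\cL .
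\end{equation}

Consider $m\ge0$ with $\Theta(g^mz)\neq0$, so that $g^mz$ lies over a point $(q,p)\in Q$. If $p$ were in $K_m$, then (O1) would give $z\notin\bD$. Hence $p$ lies in a gap of some order $n\le m$. Put $j=m-n+1\geq1$. Since $p\in K_{n-1}$, (O1) shows that $g^iz$ lies over $(I_0\cup I_1)\times J$ for $j\le i<m$. This has two consequences. First, $g^jz\notin\bD$, so $j>N$. Second, $m$ is the first time from $j$ on at which the orbit lies over $Q$, so different values of $m$ give different values of $j$.

By \eqref{conjugate}, the number $\la^{-m-1}\Theta(g^mz)$ belongs to $\Z[\la]$, and its conjugate has absolute value at most $\la^{m+1}\beta^{n+2}=\la^{j-2}$. Since $\sum_{j>N}\la^{j-2}=\la^{N-3}$, Lemma \ref{replace} gives \eqref{small}.

By \eqref{lattice} and \eqref{small} we can fix $N$ such that, for all $z\in V_N\cap\cL$, the point $\psi(z)e^s$ is within $1/8$ of the origin of $\T^2$. Take nonempty open sets $O,O'\subset\T^2$ at distance greater than $1/4$. The points of $V_N\times O$ whose strong stable leaf meets $V_N\times O'$ form an open set. If it were nonempty, it would contain a point $(z,y)$ with $z\in\cL$. The leaf of this point would contain some $(z',y')\in V_N\times O'$, necessarily with $z'\in\cL$. Then \eqref{sleaf} would give $d(y,y')\le1/4$, a contradiction. So no leaf meets both $V_N\times O$ and $V_N\times O'$.
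\end{proof}

\subsection{Accessibility with five legs}
The unstable foliation of $g$ is transverse to $\cF$. Their intersection is an invariant one-dimensional foliation $\cU$, whose leaves are graphs over the unstable lines of $A$. As $\e\to0$, the tangent lines of $\cU$ and of the strong stable foliation of $g$ converge uniformly to $\R v^u$ and $\R v^s$.

\begin{lemma}\label{lift}
Let $\Gamma\subset L$ be an arc in a leaf of $\cU$, or a stable leg of $g$. Then, for each $y\in\T^2$, the arc $\Gamma\times\{y\}$ is respectively an unstable or a stable leg of $f$.
\end{lemma}

\begin{proof}
The stable case follows from \eqref{sleaf}, because $\psi=0$ on $L$. For the unstable case we show that $\Theta$ is constant on every leaf of $\cU$. Suppose that the leaf contains a point $(x,\s)$ with $\s\in G\times K$. By (O1), the whole backward $C$-orbit of $\s$ avoids $D$. So the leaf is $(x+\R v^u)\times\{\s\}$, and $\Theta$ is constant on it. Any other leaf projects to a connected part of a vertical line that misses $G\times K$, and there $\Theta$ is locally constant.

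As $\cU$ is invariant, Lemma \ref{replace} now shows that $\tau$ is constant on $\Gamma$. We conclude by \eqref{uleaf}.
\end{proof}

\begin{lemma}\label{sweep}
For small $\e$, there are a nonempty open subset $W$ of $L$ and $\rho>0$ with the following property. Let $S=\{0\}\times[-\rho,\rho]\subset L$. For all $z\in W$, $z'\in S$ and $y\in\T^2$, there is a $usu$-path of $f$ from $(z,y)$ to $(z',y)$, of uniformly bounded length.
\end{lemma}

\begin{proof}
By \eqref{affine}, the graph of $\gamma(x)=\sum_{n<0}\kappa^{-n-1}a(A^nx)$ is an invariant subset of $L$, and $\gamma(0)=0$. Points of the graph over a common unstable line of $A$ are backward asymptotic. So the graph is a union of leaves of $\cU$.

Let $z_0$ be the point of the graph over $v^s/2$. For $|t|\le1/4$, follow $\cU$ from $z_0$ to the point over $v^s/2+tv^u$. Then follow the strong stable leaf to a point $(tv^u,p_t)$, and then follow $\cU$ to a point $(0,P(t))$. For small $\e$ these paths stay in the part $|p|<r$ of $L$.

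The forward orbits of the ends of the stable leg are at distance $O(\alpha^n)$, and $\alpha<\kappa$. Iterating \eqref{affine}, we therefore find
\[
p_t-\gamma(tv^u)=\sum_{n\in\Z}\kappa^{-n-1}\Big[a\big(A^n(v^s/2+tv^u)\big)-a\big(A^n(tv^u)\big)\Big].
\]
The term with $n=0$ equals $-2\e\kappa^{-1}\sin2\pi t$. The sum of the absolute values of the other terms is at most
\[
\e\kappa^{-1}\sum_{n\ge1}\big(\pi(\alpha/\kappa)^n+2\kappa^n\big)\le\e\kappa^{-1}\,\frac{\pi+2}9<\e\kappa^{-1}.
\]
So the points $(tv^u,p_t)$ with $t=\pm1/4$ lie on opposite sides of the graph. A leaf of $\cU$ cannot cross the graph, so $P(1/4)$ and $P(-1/4)$ have opposite signs. Take $\rho>0$ smaller than their absolute values.

We can perform the same construction from any $z\in L$ close to $z_0$, adjusting the first two legs so that the second still ends over $tv^u$. The final point depends continuously on $(z,t)$. Hence, for $z$ in a neighborhood $W$ of $z_0$, it covers $S$ as $t$ varies. Lemma \ref{lift} lifts these paths to $f$.
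\end{proof}

We now fix $\e$. The paths of Lemma \ref{sweep} do not change $y$. The change is made by a single unstable leg.

\begin{lemma}\label{middle}
There are nonempty open sets $O_1,O_2\subset\T^2$ such that, for all $y_1\in O_1$ and $y_2\in O_2$, an unstable leg of $f$ of uniformly bounded length joins $S\times\{y_1\}$ to $S\times\{y_2\}$.
\end{lemma}

\begin{proof}
Since $a(0)=0$, the map $g$ acts as $C$ on $\{0\}\times\T^2$. The segments $I\times\{p^\pm\}$ are unstable arcs of $C$, because $p^\pm\in K$ and so their backward iterates are shrinking horizontal segments. Consequently the unstable leaves of $C$ cross $I\times J$ from left to right.

Let $\hat q\in I_0$ satisfy $q_0+\mu(\hat q-q_0)=q_3$. For $p\in J$, consider the unstable arc in $I\times J$ from $\s_1(p)=(\hat q,p)$ to a point $\s_2(p)\in\{q_3\}\times J$. It depends continuously on $p$, and
\[
\s_2(p^\pm)=(q_3,p^\pm),\qquad C\s_1(p)=(q_3,h_0(p)).
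\]
The iterates of $\{q_3\}\times Y$ shrink to $o$. So we can fix $n\geq2$ such that $z_i(p)=(0,C^n\s_i(p))$ lies in $S$ for $i=1,2$ and all $p\in J$. The function
\[
d(p)=\tau(z_2(p))-\tau(z_1(p))
\]
is continuous on $J$.

We evaluate $d$ at $p^\pm$ with Lemma \ref{replace}. By (O1), the backward iterates of the four points $\s_i(p^\pm)$ avoid $Q$. The only points of their orbits that lie in $Q$ are $\s_2(p^\pm)$ and $C\s_1(p^\pm)$, since all later iterates lie in $D$. By \eqref{ends}, $\Theta$ vanishes at three of these points and equals $\la^2$ at $C\s_1(p^+)$. Therefore $d(p^-)=0$ and $d(p^+)=-\la^{n}$.

It follows that $\{d(p)e^s+te^u:\ p\in J,\ |t|\le1\}$ has nonempty interior in $\T^2$. Choose $O_1,O_2$ such that $O_2-O_1$ is contained in this set. Given $y_i\in O_i$, \eqref{uleaf} provides $p\in J$ such that $(z_1(p),y_1)$ and $(z_2(p),y_2)$ lie in one unstable leaf. Their distance in the leaf is bounded, because $(p,t)$ ranges over a compact set.
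\end{proof}

\subsection{Proof of Theorem \ref{example}}

\begin{proof}
Let first $c=2$ and take $f$ as above. It is an Anosov diffeomorphism of $\T^6$, hence topologically mixing, and Proposition \ref{nodense} gives (2).

The sets $W\times O_1$ and $W\times O_2$ contain open pieces of the hypersurface $\{q=q_3\}$, which is transverse to the minimal foliation $\cW^u$. So every point of $\T^6$ is joined to each of them by an unstable leg of uniformly bounded length. Given two points, join the first in this way to some $(z_1,y_1)\in W\times O_1$, and the second to some $(z_2,y_2)\in W\times O_2$. Lemma \ref{middle} gives an unstable leg from $S\times\{y_1\}$ to $S\times\{y_2\}$. Lemma \ref{sweep} joins its two ends to $(z_1,y_1)$ and $(z_2,y_2)$. The resulting path has type $u\cdot usu\cdot u\cdot usu\cdot u$ and bounded length. Merging consecutive unstable legs turns it into a $ususu$-path, which proves (1).

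For $c>2$, take the product of $f$ with $c-2$ copies of $g$. This is an Anosov diffeomorphism of $\T^{4c-2}$. In every factor the strong stable rate is $\alpha$ and the center rates lie in $(\nu/2,1)$. So the sum of the splittings is partially hyperbolic, with center dimension $c$. Projecting the paths of $f$ shows that $g$ is $ususu$-accessible, and hence so is the product. A dense strong stable leaf of the product would project to a dense strong stable leaf of $f$, so there is none.
\end{proof}

\begin{remark}\label{manyminimal}
The Anosov diffeomorphism $g$ of $\T^4$ is accessible and has one-dimensional center, so its strong stable foliation is transitive by Theorem \ref{onedim}. On the other hand, there is a Cantor set of points $\s$ whose $C$-orbit stays in $(I_0\times X_0)\cup(I_1\times X_1)$. For each of them $g^n(x,\s)=(A^nx,C^n\s)$, and so $\T^2\times\{\s\}$ is a minimal set of this foliation. Thus the hypotheses of Theorem \ref{onedim} allow uncountably many minimal sets.
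\end{remark}

\end{document}
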